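# A cube-root law for strategy iteration and sensitive optimality in deterministic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider deterministic perfect-information games with $n$ states, small integer rewards and an arbitrary discount factor. Bounds on the Blackwell threshold show that strategy iteration stops after $\exp(\tilde O(\sqrt n))$ iterations, while the best known lower bound is $\exp(\Omega(n^{1/4}))$. We prove that the worst case is $\exp(\tilde\Theta(n^{1/3}))$. The upper bound holds for two players and every discount factor. The lower bound already holds for Howard's policy iteration, with one player and rewards in $\{0,1\}$. More generally, we determine the logarithm of the worst-case number of iterations for every bound on the rewards, up to a factor $O(\log^{5/3}n)$. The same exponent governs sensitive optimality: with one player, the hierarchy of $d$-sensitive optimal policies has $\tilde\Theta(n^{1/3})$ distinct levels in the worst case.

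## 1. Introduction.

We study two-player zero-sum games with perfect information and deterministic transitions, and their one-player case, deterministic Markov decision processes (MDPs). The standard algorithm for the discounted criterion is Howard's policy iteration [How60], called strategy iteration when there are two players. For a discount factor $\alpha$, its number of iterations is at most $(1-\alpha)^{-1}$ times polynomial and logarithmic factors [HMZ13]. This bound degenerates as $\alpha\to1$, which is the regime of $d$-sensitive optimality [Vei69] and Blackwell optimality [Bla62].

The usual remedy is to bound the *Blackwell threshold* $\alpha_{\sf Bw}$, beyond which discount optimal policies no longer change. For $n$ states and bounded integer rewards, Asadi, Chatterjee, Saona and Svoboda [ACSS24] and Mukherjee and Kalyanakrishnan [MK25] showed in this way that $n^{O(\sqrt n)}$ iterations suffice for every $\alpha$. Allamigeon, Gaubert, Grand-Clément and Katz [AGGK26] sharpened the bounds on $\alpha_{\sf Bw}$ and on the $d$-sensitive thresholds. They also showed that the sensitive hierarchy stops at depth $O(\sqrt n)$.

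In the other direction, Zhong and Ye [ZY26] recently proved that Howard's algorithm can take exponential time on deterministic MDPs. For rewards of logarithmic bit length, their lower bound is $\exp(\Omega(n^{1/4}))$.

Threshold bounds are largely motivated by the cost of reaching Blackwell optimality with discounted algorithms. We determine this cost for strategy iteration, and neither known exponent is the right one. Let $T(n,W)$ be the worst-case number of iterations for $n$ states and integer rewards in $[-W,W]$. Our **main contributions** are as follows.

1. **An upper bound with exponent $1/3$.** For polynomially bounded $W$, we prove $T(n,W)\le\exp(O(n^{1/3}\log^{5/3}n))$ (Theorem 3.1).

2. **A matching lower bound.** Howard's algorithm can need $\exp(\Omega(n^{1/3}))$ iterations on MDPs with rewards in $\{0,1\}$ (Theorem 4.1). For all $W\ge1$, with $b=\log(W+1)$, the two theorems give
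$$\log T(n,W)=\tilde\Theta\Big(\min\big\{n,\;b+(nb)^{1/3}\big\}\Big),$$
where the upper and lower bounds differ by a factor $O(\log^{5/3}n)$.

3. **The size of the sensitive hierarchy.** In a deterministic MDP with polynomially bounded rewards, the sets of $d$-sensitive optimal policies, and hence the $d$-sensitive thresholds, take only $\tilde O(n^{1/3})$ distinct values. For the sets of policies this is tight up to logarithmic factors (Theorem 5.1).

The intuition for the exponent is the following. A tie between two actions that persists up to order $j$ at $\alpha=1$ uses about $j^2$ states, which explains the square root in earlier work. A long run, however, needs about $j$ independent ties of this depth, and together these use about $j^3$ states.

**Outline.** Section 2 gives the definitions and the known results that we use. Sections 3 and 4 prove the upper and lower bounds. Section 5 treats sensitive optimality, and Section 6 discusses related work and what remains open.

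## 2. Preliminaries.

### 2.1. Deterministic games and strategy iteration.

A *deterministic game* is a directed multigraph on the set of states $[n]$. Each state has an outgoing edge and belongs to Max or to Min. Each edge $e$, also called an action, has a reward $r_e$ paid to Max. An MDP is a game in which Max owns every state. Logarithms are natural.

**Assumption 2.1.** The game has $n\ge2$ states, and its rewards are integers in $[-W,W]$, where $W\ge1$ is an integer.

We identify parallel edges with equal rewards, so there are at most $3n^2W$ edges. A *policy* of a player chooses one outgoing edge at each of that player's states. A pair $\pi=(\sigma,\tau)$ of policies of Min and Max generates from each state $i$ a path $e_0,e_1,\dots$. For a discount factor $x\in(0,1)$ and an edge $e=(i,j)$, put
$$v_i^\pi(x)=\sum_{t\ge0}x^tr_{e_t},\qquad Q^\pi_e(x)=r_e+x\,v^\pi_j(x).$$

**Definition 2.2 (Strategy iteration).** Fix $\alpha\in(0,1)$ and a policy $\tau_0$ of Max. Given $\tau_t$, let $\sigma_t$ be a best response of Min from all states, and put $\pi_t=(\sigma_t,\tau_t)$. At each state of Max, the policy $\tau_{t+1}$ chooses an edge maximizing $Q^{\pi_t}_e(\alpha)$, and it keeps the current edge when possible. The algorithm stops when $\tau_{t+1}=\tau_t$.

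For MDPs this is Howard's algorithm. We define $T(n,W)$ as the largest number of iterations over all games satisfying Assumption 2.1, all $\alpha$, all $\tau_0$ and all ways of breaking the remaining ties. For $\alpha$ close enough to $1$ the output is Blackwell optimal, so $T(n,W)$ also bounds the number of iterations needed for that criterion.

**Theorem 2.3 ([HMZ13]).** Until the algorithm stops, $v^{\pi_{t+1}}(\alpha)\ge v^{\pi_t}(\alpha)$, with strict inequality at some state. In a game with $m$ edges, it stops after $O\big(\frac{m}{1-\alpha}\log\frac n{1-\alpha}\big)$ iterations.

### 2.2. Comparison polynomials and their order at 1.

The *height* of a polynomial is the largest absolute value of its coefficients. We write $\operatorname{ord}F$ for the order at $x=1$ of a function $F$ that is meromorphic there, with $\operatorname{ord}0=\infty$.

**Theorem 2.4 ([BEK99]; see also [AGGK26]).** There is an absolute constant $A$ such that every nonzero $F\in\mathbb Z[x]$ of degree at most $N$ and height at most $H$ satisfies $\operatorname{ord}F\le A\sqrt{N(1+\log H)}$.

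The next lemma is a crude form of a bound in [AGGK26].

**Lemma 2.5.** For any $\pi$ and any edges $e,f$, we can write
$$Q^\pi_e-Q^\pi_f=\frac{F(x)}{(1-x^q)(1-x^{q'})},$$
where $q,q'\ge1$ and $F\in\mathbb Z[x]$ has degree at most $2n$ and height at most $8W$.

*Proof.* After $e$, the path consists of $p$ edges followed by a cycle of length $q$, with $p+q\le n$. So $(1-x^q)Q^\pi_e$ is an integer polynomial of degree at most $n$ and height at most $2W$. The same holds for $f$. Now take a common denominator. ∎

## 3. Upper bound on the number of iterations.

### 3.1. Main result.

Throughout the paper, $\Lambda=\big(n\log n\,\log(nW)\big)^{1/3}$.

**Theorem 3.1.** We have $T(n,W)\le W^2\,n^{O(\Lambda)}$ and $T(n,W)\le n^n+2$.

The second bound is immediate. For $t\ge1$, the policy $\tau_t$ uses only edges of largest reward among parallel edges. There are at most $n^n$ such policies, and none is repeated.

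The second bound implies the first when $n<7$ or $\Lambda>n/2$. For the rest of this section we assume $n\ge7$ and $\Lambda\le n/2$.

The proof has two steps. We first show that the run soon uses only edges that are nearly tight for an auxiliary discount factor $\alpha_0$. We then show that, on these edges, a change of potential removes all rewards except near $O(\Lambda)$ states. This leaves few possible values.

### 3.2. An auxiliary discount factor.

Define
$$D=\Big\lceil \frac{n\log n}{\Lambda}\Big\rceil,\qquad R=\frac{14n\log(7n)}{D},\qquad N=4n+3,\qquad H=12nW,$$
$$L=\Big\lceil A\sqrt{(4D+2)(1+\log H)}\Big\rceil+6,\qquad \varepsilon=\frac1{4HN^{L+2}},\qquad \alpha_0=1-\varepsilon,\qquad \delta=\varepsilon^{L-5}.$$
Since $\log n\le\Lambda\le n/2$, we have $\log(7n)\le D\le n$. Also $D\log(nW)\le2\Lambda^2$. Therefore
$$L=O(\Lambda),\qquad R=O(\Lambda),\qquad \varepsilon^{-1}=W\,n^{O(\Lambda)}.\tag{1}$$

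**Lemma 3.2.** Let $F\in\mathbb Z[x]$ have degree less than $N$ and height at most $H$, and let $j=\operatorname{ord}F$.

(a) If $j\le L$, then $F$ has constant nonzero sign on $[\alpha_0,1)$, and $|F(\alpha_0)|\ge\varepsilon^j/2$.

(b) If $j>L$, then $|F(\alpha_0)|\le\varepsilon^L$.

*Proof.* Write $F(1-y)=\sum_im_iy^i$. The $m_i$ are integers with $|m_i|\le H\binom N{i+1}\le HN^{i+1}$. For $0<y\le\varepsilon$ this gives
$$\sum_{i\ge s}|m_i|y^i\le2HN^{s+1}y^s.$$
In case (a), take $s=j+1$. The tail is then at most $y^j/2$, while $|m_j|\ge1$. In case (b), take $s=L+1$. ∎

The denominator in Lemma 2.5 has order $2$, is positive on $(0,1)$, and is at least $\varepsilon^2$ at $\alpha_0$. This gives the following consequence.

**Corollary 3.3.** Let $\Delta=Q^\pi_e-Q^\pi_f$. If $\operatorname{ord}\Delta\le L-2$, then $\Delta$ has constant nonzero sign on $[\alpha_0,1)$. Otherwise $|\Delta(\alpha_0)|\le\varepsilon^{L-2}$.

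**Definition 3.4.** An edge $e=(i,j)$ is *nearly tight* for $u\in\mathbb R^n$ if $|r_e+\alpha_0u_j-u_i|\le\delta$.

**Proposition 3.5.** Let $u^*$ be the value of the game for the discount factor $\alpha_0$, and let $t_0=\lceil L\varepsilon^{-1}\log\varepsilon^{-1}\rceil$. Run strategy iteration with any $\alpha\in[\alpha_0,1)$. For $t\ge t_0$, every edge used by $\pi_t$ is nearly tight for $u^*$.

*Proof.* We view the run as an inexact run for $\alpha_0$, and follow the standard error analysis of approximate policy iteration [BT96].

Let $\Psi$ be the Shapley operator for $\alpha_0$. Thus $(\Psi u)_i$ is the maximum or the minimum, according to the owner of $i$, of $r_e+\alpha_0u_j$ over the edges $e=(i,j)$. Let $\Psi_\tau$ be the same operator with Max restricted to $\tau$. These operators are monotone, and adding a constant $c$ to the argument adds $\alpha_0c$ to the result. In particular, if one of them maps $u$ to a vector at least $u-c$, then its fixed point is at least $u-c/\varepsilon$.

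Put $u_t=v^{\pi_t}(\alpha_0)$ and $\eta=\varepsilon^{L-2}$. At each state of Min, $\sigma_t$ minimizes $Q^{\pi_t}_e(\alpha)$. At each state of Max, $\tau_{t+1}$ maximizes it. By Corollary 3.3, these choices are optimal up to $\eta$ for $Q^{\pi_t}_e(\alpha_0)$. Hence
$$\Psi u_t\ge\Psi_{\tau_t}u_t\ge u_t-\eta,\qquad \Psi_{\tau_{t+1}}u_t\ge\Psi u_t-\eta\ge u_t-2\eta.$$
The first chain of inequalities gives $u_t\le u^*+\eta/\varepsilon$. The second shows that the fixed point $w$ of $\Psi_{\tau_{t+1}}$ satisfies $w\ge u_t-2\eta/\varepsilon$. Since $w$ is the payoff of a best response to $\tau_{t+1}$ for $\alpha_0$,
$$u_{t+1}\ge w=\Psi_{\tau_{t+1}}w\ge\Psi u_t-3\eta/\varepsilon.$$
By induction, $u_t\ge\Psi^tu_0-3\eta/\varepsilon^2$.

For $t\ge t_0$ we have $\|\Psi^tu_0-u^*\|_\infty\le2W\alpha_0^t/\varepsilon\le\eta$. It follows that $\|u_t-u^*\|_\infty\le4\varepsilon^{L-4}$. An edge $e=(i,j)$ of $\pi_t$ satisfies $r_e+\alpha_0(u_t)_j=(u_t)_i$. Therefore $|r_e+\alpha_0u^*_j-u^*_i|\le8\varepsilon^{L-4}\le\delta$. ∎

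### 3.3. From nearly tight edges to exact potentials.

The next proposition turns inequalities at the single point $\alpha_0$ into identities valid for all discount factors. The weights $\mu_i$ are needed only in Section 5.

**Proposition 3.6.** Let $E'$ be a set of edges that are nearly tight for a vector $u$. Let $\mu_i\ge1$ be weights on the states, with total at most $7n$. Then there are a set $S$ of states with $\mu(S)\le R$, and rational functions $\phi_1,\dots,\phi_n$ without poles in $(0,1)$, such that
$$r_e+x\,\phi_j(x)-\phi_i(x)\equiv0\qquad\text{for all }e=(i,j)\in E'\text{ with }i,j\notin S.\tag{2}$$

*Proof.* **Step 1: cutting the graph.** We use ball growing [Awe85, LS93] in the undirected graph formed by $E'$. Choose a remaining state, and let $B_s$ be the ball of radius $s$ around it in the remaining graph. Some $s<D$ satisfies $\mu(B_{s+1})\le(7n)^{1/D}\mu(B_s)$, since otherwise $\mu(B_D)>7n$. Declare $B_s$ a *cluster*, add $B_{s+1}\setminus B_s$ to $S$, delete $B_{s+1}$, and repeat.

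No edge of $E'$ joins two clusters. Since $D\ge\log(7n)$,
$$\mu(S)\le7n\big((7n)^{1/D}-1\big)\le R.$$
Put $\phi_i=0$ on $S$. It remains to solve (2) in each cluster.

**Step 2: solving along a tree.** Fix a cluster and a spanning tree of depth at most $D$, with root $o$. Give $\phi_o$ an unknown value $y$ and impose (2) on the tree edges. Each step away from the root applies a map $\phi\mapsto r_e+x\phi$ or a map $\phi\mapsto(\phi-r_e)/x$. Thus
$$\phi_i=x^{h_i}y+p_i(x).$$
Here $|h_i|\le D$, and $p_i$ is an integer Laurent polynomial with exponents in $[-D,D]$ whose coefficients have absolute sum at most $DW$.

For an edge $e=(i,j)\in E'$ inside the cluster, the left side of (2) equals $a_e(x)y+c_e(x)$, where
$$a_e=x^{h_j+1}-x^{h_i},\qquad c_e=r_e+xp_j-p_i.$$
Now set $x=\alpha_0$ and $y=u_o$. The tree edges are nearly tight and $\alpha_0^{-D}\le2$, so $|\phi_i-u_i|\le2D\delta$ for every $i$ in the cluster. Hence
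$$|a_e(\alpha_0)u_o+c_e(\alpha_0)|\le(4D+1)\delta,\qquad|a_e(\alpha_0)|\le2.\tag{3}$$

**Step 3: the remaining equations are compatible.** Let $G$ be either $a_ec_f-a_fc_e$ for two edges $e,f\in E'$ in the cluster, or $c_e$ for such an edge with $a_e\equiv0$. By (3),
$$|G(\alpha_0)|\le4(4D+1)\delta<\varepsilon^{L-6}/2.$$
On the other hand, $x^{2D}G$ is an integer polynomial of degree at most $4D+2<N$ and height at most $4(2D+1)W\le H$. If it were nonzero, its order would be at most $L-6$ by Theorem 2.4. Lemma 3.2(a) would then give $|G(\alpha_0)|\ge\varepsilon^{L-6}/2$. Therefore $G\equiv0$.

If every $a_e$ vanishes, then so does every $c_e$, and we take $y=0$. Otherwise we choose $f$ with $a_f\not\equiv0$ and take $y=-c_f/a_f$. This function has no pole in $(0,1)$, and $a_ey+c_e\equiv0$ for every $e$. ∎

### 3.4. Proof of Theorem 3.1.

If $\alpha\le\alpha_0$, the result follows from Theorem 2.3 and (1). Let $\alpha>\alpha_0$, and let $E'$ be the set of edges that are nearly tight for $u^*$. Two parallel edges with different integer rewards cannot both be nearly tight, so $|E'|\le n^2$. Apply Proposition 3.6 with unit weights, so that $|S|\le R$. For $e=(i,j)$, put
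$$\tilde r_e=r_e+\alpha\phi_j(\alpha)-\phi_i(\alpha).$$

Let $\pi$ use only edges of $E'$, and let $e_0,e_1,\dots$ be its path from a state $i$. By telescoping,
$$v_i^\pi(\alpha)=\phi_i(\alpha)+\sum_{t\ge0}\alpha^t\,\tilde r_{e_t}.$$
The path consists of $p$ edges followed by a cycle of length $q$, and its first $p+q\le n$ edges start from distinct states. At most $2R+1$ of these edges touch $S$, and all the others have $\tilde r_e=0$.

So $v_i^\pi(\alpha)$ is determined by $p$, $q$, and a list of at most $2R+1$ pairs, each consisting of a time and an edge. For fixed $i$, it takes at most $n^2(n^3+1)^{2R+1}$ values.

By Proposition 3.5, this count applies to every $\pi_t$ with $t\ge t_0$. By Theorem 2.3, each coordinate of $v^{\pi_t}(\alpha)$ is nondecreasing, and some coordinate increases at each iteration before the last. The number of iterations is therefore at most
$$t_0+1+n^3(n^3+1)^{2R+1},$$
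which is at most $W^2n^{O(\Lambda)}$ by (1). ∎

## 4. Lower bound on the number of iterations.

### 4.1. Main result.

**Theorem 4.1.** There is $c>0$ with the following property. Let $n$ be large enough, let $W\ge1$, and put $b=\log(W+1)$. There is a deterministic MDP with at most $n$ states, at most $12$ actions per state and rewards in $\{0,\dots,W\}$, together with an initial policy, on which Howard's algorithm makes at least
$$\exp\Big(c\min\big\{n,\;b+(nb)^{1/3}\big\}\Big)$$
iterations. This holds for all $\alpha$ close enough to $1$ and for every way of breaking ties.

We first build a counter whose rewards need only be widely spaced. We then replace each of its edges by a path with small rewards.

**Proposition 4.2.** Let $k\ge2$ and $K=15k+1$. Let $\omega_1,\dots,\omega_K$ be positive reals with $\omega_{i+1}\ge1000\,\omega_i$. There is a deterministic MDP with $254k+2$ states and at most $12$ actions per state, in which every reward is a sum of at most five terms $\pm\omega_i$. From a suitable initial policy, Howard's algorithm makes at least $2^k$ iterations on it, provided the discount factor is close enough to $1$. This remains true under all sufficiently small perturbations of the rewards.

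The existence of exponentially long runs on deterministic MDPs is due to [ZY26]. We give a self-contained construction because we need this special form of the rewards. Our chains of delaying states play the role of the deceleration lanes in [Fri11, Fea10].

### 4.2. The counter.

We count with carry-save digits. For a word $z\in\{0,1,2\}^k$, set $z_0=2$ and define
$$z_j^+=\lfloor z_{j-1}/2\rfloor+(z_j\bmod2),\qquad w(z)=\sum_{j=1}^kz_j\omega_j.$$
If $z_k\ne2$, passing from $z$ to $z^+$ increases $\sum_{j=1}^kz_j2^{j-1}$ by exactly one. Moreover,
$$w(z^+)-w(z)=\omega_1+\sum_{1\le j<k:\ z_j=2}(\omega_{j+1}-2\omega_j)>0.\tag{4}$$
Starting from $z=0$, at least $2^k$ such steps occur before $z_k=2$.

**States.** The MDP consists of two identical *rings*. A ring has a *gate* $g$ and *junctions* $y_1,\dots,y_k$, and we write $y_{k+1}=g$. Stage $j$ of the ring has nine *branches*, indexed by $(\xi,\zeta)\in\{0,1,2\}^2$. The *digit* of the branch $(\xi,\zeta)$ is $\lfloor\xi/2\rfloor+(\zeta\bmod2)$.

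A branch is a path of $14$ states, whose first state is its *head*. It is divided into two *segments* of $7$ states. The $s$-th state of a branch of stage $j$ has *position* $14(j-1)+s$.

Each segment *listens* to some heads of the other ring. For the branch $(\xi,\zeta)$ of stage $j$, the rules are these.

- If $j\ge2$, the first segment listens to the heads of stage $j-1$ with digit $\xi$.
- If $j=1$, the first segment listens to all heads of stage $1$ when $\xi=2$, and to none otherwise.
- The second segment listens to the heads of stage $j$ with digit $\zeta$.

**Forward edges.** These lead from $g$ to $y_1$, from $y_j$ to each head of stage $j$, along each branch, and from the end of each branch of stage $j$ to $y_{j+1}$. The edge from $y_j$ to a head has reward $\omega_j$ times the digit of that branch. The other forward edges have reward $0$.

**Exits.** All other edges are *exits*, and the reward of an exit is minus its *cost*. Put $U=\omega_K$ and $\gamma_p=\omega_{k+p}$ for $1\le p\le14k$.

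- Each gate has an exit to the other gate, of cost $2U$.
- A branch state at position $p$ has a *parking* exit to each of the two gates, of cost $\operatorname{pk}(p)=4U+\gamma_p$.
- It also has a *reading* exit to each head to which its segment listens, of cost $\operatorname{rd}(p)=3U+\gamma_{14k+1-p}$.

Thus $\operatorname{pk}$ is increasing, $\operatorname{rd}$ is decreasing, and
$$3U<\operatorname{rd}(p)<4U<\operatorname{pk}(p)<5U.$$

A *ring cycle* is a cycle of forward edges. It passes through a gate and one branch per stage, so it has length $15k+1$. The digits of its branches form a word $z$, and its total reward is $w(z)\in[0,3\omega_k]$. Every other cycle contains an exit and has negative total reward.

### 4.3. Proof of Proposition 4.2.

A policy is *led* by a ring cycle $C$ if it contains $C$ and all its other cycles have smaller mean reward. For such a policy, the *level* of a state is the total cost of the exits on its path if this path reaches $C$, and is $\infty$ otherwise. The level of an edge is its cost plus the level of its endpoint, where forward edges have cost $0$.

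**Lemma 4.3.** Let the discount factor $x$ be close enough to $1$, and let the perturbation of the rewards be small enough. Then every iteration from a policy led by $C$ has the following properties.

(a) A state that has an edge of finite level chooses an edge of minimum level.

(b) Suppose that the gate $g'$ of the other ring uses its exit. Suppose also that the policy contains all edges of a ring cycle $C'$ through $g'$ except the edge leaving $g'$, and that $C'$ has larger reward than $C$. Then $g'$ chooses its forward edge.

(c) If $C$ is the only ring cycle of the new policy, then the new level of a state is at most the old level of the edge that it has chosen.

*Proof.* Let $g$ be the gate on $C$, and let $\lambda$ be the mean reward of $C$. All limits below are taken as $x\to1$ and the perturbation tends to $0$. There are finitely many policies, so it suffices to prove strict inequalities in the limit.

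(a) We have $(1-x)v_g\to\lambda$. If $e$ has infinite level, it leads to a cycle of smaller mean, so $Q_e-v_g\to-\infty$.

Otherwise, follow $e$ and then the policy until $g$ is reached, after $s\le254k+2$ edges. Then $Q_e-v_g$ tends to the reward of this path minus $s\lambda$. The forward edges of the path contribute between $0$ and $7\omega_k$, and $0\le s\lambda\le51\omega_k$. So the limit lies between $-51\omega_k$ and $7\omega_k$ after adding the level of $e$.

Each $\gamma_p$ occurs in the exits of at most $36$ states. A finite level is therefore an integer combination of $U$ and the $\gamma_p$ in which each $\gamma_p$ has a coefficient between $0$ and $37$. Two distinct levels thus differ by at least $\gamma_1(1-37/999)>900\omega_k$. This proves (a).

(b) The advantage of the forward edge at $g'$ equals the discounted reward of one turn of $C'$, minus $(1-x^{15k+1})v_{g'}$. It tends to the reward of $C'$ minus the reward of $C$, which is positive.

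(c) Let $\kappa(i)$ be the old level of the edge $(i,j)$ chosen at $i$, and assume that it is finite. By (a), $\kappa(j)$ is at most the old level of $j$. So $\kappa(i)$ is at least the cost of this edge plus $\kappa(j)$. The exits on the new path from $i$ therefore have total cost at most $\kappa(i)$. In particular this path ends in a ring cycle, which must be $C$. ∎

A segment is *$m$-parked* if its first $m$ states use parking exits.

**Definition 4.4.** A policy is *ready with word $z$* if the following conditions hold.

1. It is led by a ring cycle $C$ with word $z$. We call the ring of this cycle $X$, and the other ring $Y$.
2. Every branch of $X$ that is not on $C$ has a $4$-parked segment.
3. No edge of the policy leaves $Y$.

**Lemma 4.5.** If a policy is ready with word $z$ and $z_k\ne2$, then three or four iterations later the policy is ready with word $z^+$.

*Proof.* Number the policies $\pi_0,\pi_1,\dots$, starting from the given one, and write $g_X,g_Y$ for the gates. Call a segment of $Y$ *open* if it listens to a head on $C$, and *closed* otherwise. In stage $j$, exactly one branch of $Y$ has two open segments, namely $(z_{j-1},z_j)$. These branches form a ring cycle $C'$ with word $z^+$.

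**Regular times.** Call time $t$ *regular* if $\pi_t$ is led by $C$ and every branch of $X$ off $C$ has a $1$-parked segment. At a regular time, the states on $C$ have level $0$. The heads of $X$ off $C$ have level at least $3U$, and the states of $Y$ have level at least $2U$.

Consequently, for a state at position $p$ in an open segment, the best exit reads a head on $C$ and has level $\operatorname{rd}(p)$. For any other branch state, the best exit parks at $g_X$ and has level $\operatorname{pk}(p)$, because its remaining exits have level at least $5U$. Lemma 4.3(a) gives three facts about an iteration from a regular time.

- **(F1)** The cycle $C$ is preserved, since each of its states has a unique edge of level $0$.
- **(F2)** No edge of the new policy leaves $X$.
- **(F3)** An $m$-parked segment that is closed, or that lies in $X$, is $(m-1)$-parked afterwards. Indeed, if the successor of a state at position $p$ is parked, then its forward edge has level at least $\operatorname{pk}(p+1)>\operatorname{pk}(p)$.

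**The reset.** Time $0$ is regular, and all states of $Y$ have infinite level. So in $\pi_1$ the gate $g_Y$ uses its exit, all states of open segments read a head on $C$, and all closed segments are $7$-parked.

Let $t^*\ge2$ be the first positive time at which the policy contains all edges of $C'$ except possibly the edge leaving $g_Y$. We claim that, for $1\le t\le\min\{t^*,3\}$, time $t$ is regular, $g_Y$ uses its exit, and the closed segments are $(8-t)$-parked.

This follows by induction from (F1) and (F3). Indeed, $C$ is the only ring cycle while $g_Y$ uses its exit. Moreover, for $t<t^*$, the path from the first junction of $Y$ takes an exit at a branch state, because every branch off $C'$ contains a parked state. That junction then has level at least $3U$, so $g_Y$ keeps its exit.

**Building $C'$.** We show that $t^*\le3$. At time $1$, a state at position $p$ in an open segment has level $\operatorname{rd}(p)$. Since $\operatorname{rd}$ is decreasing, every branch state on $C'$ moves forward in $\pi_2$, except possibly the last state of each branch.

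By Lemma 4.3(c), at time $2$ the following bounds hold in stage $j$ of $Y$.

- All states of the branch on $C'$ have level at most $\operatorname{rd}(14j)$.
- The junction has level at most $\operatorname{rd}(14j-13)$.

Every other head of this stage has level at least $\operatorname{rd}(14j-7)$. Indeed, its path either exits within the first segment or parks at the start of the second.

Suppose that $t^*>2$. By these bounds, in $\pi_3$ every junction of $Y$ chooses the head on $C'$, and all but the last state of each branch on $C'$ move forward. The last state also moves forward. Its forward edge has level at most $\operatorname{rd}(14j+1)<\operatorname{rd}(14j)$ if $j<k$, and level $2U$ if $j=k$. Hence $t^*=3$.

**Closing $C'$.** At time $t^*$, all states of $C'$ have level $2U$. At every such state except $g_Y$, the edges off $C'$ have level at least $3U$, so the state keeps its edge. By (4) and Lemma 4.3(b), the gate $g_Y$ chooses its forward edge.

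Thus $\pi_{t^*+1}$ contains both $C$ and $C'$, and it is led by $C'$. By (F3), the closed segments are still $4$-parked. By (F2), no edge leaves $X$. So $\pi_{t^*+1}$ is ready with word $z^+$, with the roles of the rings exchanged. ∎

To finish the proof of Proposition 4.2, choose a ring cycle with word $0$. Let both gates use their forward edges, and let every branch state off this cycle park at the gate of its own ring. The junctions of the other ring choose arbitrarily. This policy is ready with word $0$, and Lemma 4.5 applies at least $2^k$ times. ∎

### 4.4. Widely spaced rewards from small coefficients.

Let $\mathcal P$ be the set of polynomials of degree less than $\ell$ with coefficients in $\{0,\dots,W\}$. Write $P(1-y)=\sum_jm_j(P)y^j$. Let $J$ be the largest order of a nonzero difference of two elements of $\mathcal P$. By Theorem 2.4, there is an absolute constant $A'$ such that
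$$J+1\le\min\{\ell,\;A'\sqrt{\ell b}\}.$$

Let $\nu_j$ be the largest number of values taken by $m_j$ on a subset of $\mathcal P$ on which $m_0,\dots,m_{j-1}$ are constant. An element of $\mathcal P$ is determined by $m_0,\dots,m_J$. Hence
$$(W+1)^\ell\le\prod_{j=0}^J\nu_j.\tag{5}$$

**Lemma 4.6.** Suppose that $\max\{b,\sqrt{\ell b}/A'\}\ge8K$. Then there are $j\ge0$ and $P_0,\dots,P_K\in\mathcal P$ such that
$$P_i(x)-P_0(x)=\pm\,\omega_i(1-x)^j\big(1+O(1-x)\big)\qquad(1\le i\le K),$$
where $\omega_i>0$ and $\omega_{i+1}\ge1000\,\omega_i$.

*Proof.* By (5), some $j$ satisfies $\log\nu_j\ge\ell b/(J+1)\ge8K$. So there is a set $\mathcal F_0$ of more than $2000^K$ polynomials that share $m_0,\dots,m_{j-1}$ and have distinct values of $m_j$. Identify them with these values.

Given $\mathcal F_s$, of diameter $\Delta_s$, cut its convex hull into $2000$ equal intervals. Let $\mathcal F_{s+1}$ consist of the elements of $\mathcal F_s$ in the most populated interval. For $s<K$ we have $|\mathcal F_s|\ge2$ and $\Delta_{s+1}\le\Delta_s/2000$.

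Choose $P_0\in\mathcal F_{K-1}$. For $0\le s<K$, let $P_{K-s}$ be an element of $\mathcal F_s$ farthest from $P_0$. Its distance $\omega_{K-s}$ from $P_0$ lies in $[\Delta_s/2,\Delta_s]$, which gives the required ratios. ∎

### 4.5. Proof of Theorem 4.1.

Let $k\ge2$ and $\ell$ satisfy the hypothesis of Lemma 4.6, with $K=15k+1$. Build the counter of Proposition 4.2 from the resulting numbers $\omega_i$. Write $\bar P$ for the polynomial obtained from $P\in\mathcal P$ by replacing each of its $\ell$ coefficients $a$ by $W-a$.

Replace each edge $e$ of the counter by a path of ten blocks of $\ell$ edges. The new states have a single action. By default, the rewards in five blocks are the coefficients of $P_0$, and those in the other five are the coefficients of $\bar P_0$.

The reward $r_e$ is a sum of at most five terms $\pm\omega_i$. For each term, replace either one block $P_0$ by $P_i$ or one block $\bar P_0$ by $\bar P_i$. These two replacements have opposite effects, and we use the one with the required sign. As $\alpha\to1$, the discounted reward of the path is
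$$\Theta_0(\alpha)+(1-\alpha)^j\big(r_e+o(1)\big),$$
where the polynomial $\Theta_0$ does not depend on $e$.

Howard's algorithm is unaffected by adding one constant to all rewards, or by multiplying them by a positive number. On the original states, the run is therefore a run on the counter with discount factor $\alpha^{10\ell}$ and rewards $r_e+o(1)$. For $\alpha$ close enough to $1$, it has at least $2^k$ iterations. The instance has $O(k\ell)$ states and rewards in $\{0,\dots,W\}$.

It remains to choose the parameters. Let $c'>0$ be a small absolute constant.

- Taking $\ell=1$ allows $k=\lfloor c'\min\{n,b\}\rfloor$.
- Taking $\ell=\lceil(8A'K)^2/b\rceil$ gives $O(k+k^3/b)$ states, which allows $k=\lfloor c'\min\{n,(nb)^{1/3}\}\rfloor$.

The larger of these two values of $k$ is at least $2$ for large $n$, and it proves the theorem. ∎

## 5. The number of levels of sensitive optimality.

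Consider a deterministic MDP. Let $\pi^*$ be a Blackwell optimal policy, and put $v^*=v^{\pi^*}$. For $d\ge-1$, a policy $\pi$ is $d$-sensitive optimal if and only if $\operatorname{ord}(v_i^*-v_i^\pi)>d$ for every state $i$. Write $\Pi_d$ for the set of these policies, so that $\Pi_{-1}\supseteq\Pi_0\supseteq\cdots$.

By [AGGK26], this chain is constant beyond depth $O(\sqrt{n(1+\log W)})$. The polynomials of high order in [BEK99] show that its last strict inclusion can occur at depth $\Omega(\sqrt{n/\log n})$. We now show that only few of the inclusions can be strict.

**Theorem 5.1.** In a deterministic MDP satisfying Assumption 2.1, there are $O(\Lambda)$ indices $d$ with $\Pi_d\ne\Pi_{d+1}$. Conversely, for large $n$, some deterministic MDP with at most $n$ states and rewards in $\{0,1\}$ has $\Omega(n^{1/3}\log^{-2/3}n)$ such indices.

The $d$-sensitive threshold of [AGGK26] depends on $d$ only through $\Pi_d$. These thresholds therefore also take $O(\Lambda)$ distinct values.

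*Proof.* **Upper bound.** For $e=(i,j)$, the slack $s_e=v_i^*-r_e-xv_j^*$ is nonnegative for $x<1$ close to $1$. Along the path of a policy $\pi$ from $i$, we have $v_i^*-v_i^\pi=\sum_tx^ts_{e_t}$. There is no cancellation in this sum. So its order, when finite, equals $\operatorname{ord}s_e$ or $\operatorname{ord}s_e-1$ for some edge $e$. It suffices to count the distinct finite orders of the slacks.

By Lemma 2.5, these orders lie in $\{-2,\dots,2n-2\}$. We may therefore assume $n\ge7$ and $\Lambda\le n/2$, and use the parameters of Section 3.2. At most $L+1$ of the orders are smaller than $L-1$.

Let $E'$ consist of the edges of $\pi^*$ and one edge for each finite order that is at least $L-1$. Then $|E'|\le3n$. By Corollary 3.3, these edges are nearly tight for $v^*(\alpha_0)$. Apply Proposition 3.6 with $\mu_i$ equal to one plus the number of edges of $E'$ incident to $i$. At most $R$ edges of $E'$ then touch $S$.

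Put $\psi=v^*-\phi$. If $e=(i,j)\in E'$ does not touch $S$, then $s_e=\psi_i-x\psi_j$. Let $S'$ be the set of states whose edge in $\pi^*$ touches $S$, so that $|S'|\le R$. The edges of $\pi^*$ have zero slack. Following them shows that every $\psi_i$ is either zero or of the form $x^t\psi_h$ with $h\in S'$.

For each nonzero $\psi_h$ with $h\in S'$, choose a real number $\theta_h$ such that
$$\psi_h=x^{\theta_h}\hat\psi_h,\qquad\hat\psi_h=c_h(1-x)^{o_h}\big(1+O((1-x)^2)\big),\qquad c_h\ne0.$$
Consider an edge of $E'$ with nonzero slack that does not touch $S$. Up to sign and a real power of $x$, this slack is $\hat\psi_h$ or $\hat\psi_h-x^\theta\hat\psi_{h'}$, for some $h,h'\in S'$ and some real $\theta$.

In the first case its order is $o_h$. In the second case with $\theta\ne0$, its order is $\min\{o_h,o_{h'}\}$ or $o_h+1$. If $\theta=0$, its order is $\operatorname{ord}(\hat\psi_h-\hat\psi_{h'})$. This last quantity takes at most $R$ values, since $r$ points of an ultrametric space determine at most $r-1$ nonzero distances.

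The total number of finite orders is therefore at most $(L+1)+R+3R=O(\Lambda)$.

**Lower bound.** Use (5) with $W=1$. We have $J=O(\sqrt\ell)$ and $\nu_j\le\ell^{j+1}+1$. So $\Omega(\sqrt\ell/\log\ell)$ indices $j$ satisfy $\nu_j\ge2$. For each of them, two elements of $\mathcal P$ differ by a polynomial of order exactly $j$.

Select $q=\Theta(\sqrt\ell/\log\ell)$ such indices. For each one, create a state with two paths of length $\ell$, whose rewards are the coefficients of these two polynomials. Let all paths end in a common absorbing state of reward $0$.

The policy that takes the worse path only at the state for $j$ belongs to $\Pi_{j-1}\setminus\Pi_j$. The instance has $O(q\ell)=O(q^3\log^2q)$ states, which gives the bound. ∎

## 6. Discussion.

**More comparison with prior work.** Table 1 lists the bounds for small rewards and an unrestricted discount factor. Upper bounds for games apply to MDPs, and lower bounds for MDPs apply to games.

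| Paper | Model | Rewards | Bound | Number of iterations |
|---|---|---|---|---|
| [ACSS24] | games | bounded | upper | $\exp(O(\sqrt n\log n))$ |
| [MK25] | MDPs | bounded | upper | $\exp(O(\sqrt n\log n))$ |
| This paper | games | polynomial | upper | $\exp(O(n^{1/3}\log^{5/3}n))$ |
| [ZY26] | MDPs | polynomial | lower | $\exp(\Omega(n^{1/4}))$ |
| This paper | MDPs | $\{0,1\}$ | lower | $\exp(\Omega(n^{1/3}))$ |
| This paper | MDPs | polynomial | lower | $\exp(\Omega((n\log n)^{1/3}))$ |

*Table 1: Worst-case bounds for strategy iteration on deterministic instances.*

The earlier upper bounds, and the multiplicity bounds of [AGGK26], apply Theorem 2.4 to one comparison polynomial at a time, with degree of order $n$. We apply it only inside clusters of radius about $n^{2/3}$, and we handle the comparisons between clusters by counting. The same theorem drives our lower bound. It forces the many polynomials in $\mathcal P$ to be separated by few Taylor coefficients, so one of these coefficients must vary on many scales.

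If Min's best responses are themselves computed by Howard's algorithm, the total number of policy evaluations is $O(T(n,W)^2)$. The exponent $1/3$ is thus unchanged. Our results concern this classical algorithm and not the intrinsic complexity of the games, for which quasipolynomial algorithms of a different kind have recently appeared [OAI26, SF26].

**Future work.** We do not close the gap left in [AGGK26] between the bounds on $\alpha_{\sf Bw}$ itself. Our results show that the exponent of strategy iteration can be found without doing so. The logarithmic factors in Table 1 remain to be determined. It would also be interesting to obtain Theorem 4.1 with two actions per state, and to extend Theorem 5.1 to two players, where the slacks of the two players can cancel.

## 7. Conclusion.

On deterministic games with small integer rewards, the worst-case number of iterations of strategy iteration is $\exp(\tilde\Theta(n^{1/3}))$, with one player or with two. The upper bound rests on a structural fact: the nearly tight edges admit an exact potential outside $\tilde O(n^{1/3})$ states. The same fact limits the number of distinct levels of sensitive optimality, and a counter with rewards in $\{0,1\}$ shows that the exponent for strategy iteration cannot be lowered.
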